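\documentclass[preprint,prd,amssymb,amsmath,nofootinbib]{revtex4}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}

\begin{document}
\title{Second-order gravitational self-force in nonvacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the second-order self-force on a nonspinning spherical compact
object in a background that contains an electromagnetic field and scalar
fields with an arbitrary potential. The background matter need not be weak.
Previous second-order equations of motion assume a vacuum background.
Using matched asymptotic expansions, we reduce the acceleration to the
finite part of a momentum flux. We check the method at first order and then
evaluate the flux at second order in closed form. The result applies to
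stars and to black holes, and for a Schwarzschild black hole we determine
every coefficient. Two properties of the vacuum theory are lost: the
second-order motion depends on the internal structure of the object, and in
a time-dependent scalar field the acceleration contains a term
$\mu^2\ln\mu$, where $\mu$ is the mass.
\end{abstract}

\maketitle

\section{Introduction}

A compact object of small mass $\mu$ disturbs the spacetime through which it
moves, and the disturbance deflects it from a geodesic. This deflection is
described by a self-force. For a vacuum background the first-order
self-force, of order $\mu^2$, was found by Mino, Sasaki and Tanaka
\cite{MST} and by Quinn and Wald \cite{QW}. Rosenthal \cite{Rosenthal}
obtained an expression for the second-order self-force, of order $\mu^3$, in
a gauge that eliminates the first-order one. Pound \cite{Pound12,Pound17}
and Gralla \cite{Gralla} derived second-order equations of motion in more
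general gauges (see also \cite{Detweiler}), and the associated field
equations have since been put in distributional form \cite{UP,MPU}. The
outcome is that a nonspinning spherical object, whatever its composition,
follows a geodesic of a smooth effective vacuum metric through second order.

These results require the background to be vacuum near the object.
Rosenthal's argument shows why this matters. It rests on the absence of any
vector of the right dimension built from the four-velocity and the vacuum
curvature. Matter fields supply such vectors, and dimensional analysis
cannot fix their coefficients.

With matter in the background, the self-force is known at first order.
Scalar and electromagnetic backgrounds were treated in
Refs.~\cite{ZP,LFW,Zimmerman}, and the force due to a wake in a fluid was
recently obtained at leading order in the density \cite{WG}. Second-order
formalisms with a scalar field \cite{SMS,LSSM} expand about a vacuum
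background. Harte's nonperturbative laws of motion \cite{Harte} concern
material bodies and do not give an explicit second-order force. For a black
hole in a time-dependent scalar field, the leading induced charge and drag
are known \cite{Jacobson,WDG}. The next term of the scalar response is known
from scattering in asymptotically flat spacetime, where it runs
logarithmically \cite{ILPZ}. To our knowledge, no second-order equation of
motion has been derived for a nonvacuum background. We derive one here, Eq.~(\ref{main}),
and make it fully explicit for a black hole in Eq.~(\ref{bh}).

The problem has a practical side. Extreme mass-ratio inspirals inside boson
clouds are being modeled as sources for LISA \cite{BS,Dyson}. Accurate
phasing requires the second-order force \cite{UP}, and in these systems the
small object moves through the matter field.

We use the signature $(-,+,+,+)$ and $G=c=1$. Outside the object the full
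fields obey
\begin{gather}
G_{\mu\nu}=8\pi T_{\mu\nu},\qquad \Box\phi=V_\phi\equiv dV/d\phi,\qquad
\nabla^\nu F_{\mu\nu}=0=\nabla_{[\mu}F_{\nu\rho]},\label{field}\\
4\pi T_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi
-g_{\mu\nu}\left(\tfrac12\nabla^\rho\phi\nabla_\rho\phi+V\right)
+F_{\mu\rho}F_\nu{}^\rho-\tfrac14g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}.
\label{T}
\end{gather}
The smooth potential $V$ is arbitrary and may include a cosmological
constant. For several real scalars, or a complex one, every expression
bilinear in scalar quantities is summed over components.

We consider a family of solutions labeled by the size $\epsilon$ of the
object, on a fixed time interval, and make the usual assumptions of matched
asymptotic expansions \cite{GW,Pound17}. All $O$ symbols are understood up
to powers of logarithms.
\begin{enumerate}
\item[(i)] Away from the object the fields have an outer expansion in
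$\epsilon$. Its leading term is a smooth background solution
$(g_{\mu\nu},\phi,F_{\mu\nu})$.
\item[(ii)] There are coordinates $(t,x^a=rn^a)$ centered on the object in
which, at fixed $t$ and $r/\epsilon$, the fields have an inner expansion
\begin{equation}\label{inner}
g^{\rm full}_{\mu\nu}=g^{\rm Schw}_{\mu\nu}+H_{\mu\nu},\quad
H_{\mu\nu}=O(\epsilon^2),\quad
\phi^{\rm full}=\Phi(t)+O(\epsilon),\quad F^{\rm full}_{\mu\nu}=O(1).
\end{equation}
Here $g^{\rm Schw}_{\mu\nu}$ is the Schwarzschild metric with areal radius
$r$ and mass $\mu(t)$. The mass is comparable to $\epsilon$, and
$\dot\mu=O(\epsilon^2)$.
\item[(iii)] For $\epsilon\ll r\ll1$ the two expansions agree as double
series in $\epsilon$ and $r$. The coefficients are smooth in $t$ and $n^a$
and polynomial in $\ln\epsilon$ and $\ln r$. The series may be
differentiated term by term.
\end{enumerate}
Assumption (ii) says that the object is spherical, nonspinning and centered
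at the origin. Matter stresses first affect the inner metric at order
$\epsilon^2$, so the lower orders are those of the vacuum problem
\cite{Gralla,Pound17}. The assumption makes the spin and the mass dipole
$O(\epsilon^4)$, and the scalar and electric charges $O(\epsilon^2)$. We
take the magnetic charge to vanish. As in the vacuum derivations, we
determine the behavior of such families and do not prove that they exist.

In Sec.~\ref{first} we set up the method and apply it at first order, where
the answer can be compared with earlier work. In Sec.~\ref{second} we derive
the second-order self-force. The appendices contain the gauge fixing, the
construction of the singular field, and the angular integrals.

\section{First order self-force}\label{first}

We write $f=1-2\mu/r$. Dots and primes denote derivatives with respect to
$t$ and $r$. Latin indices are Euclidean, and $D_a$ is the gradient on the
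unit sphere.

Give the term $\epsilon^nr^p$ of a double series the \emph{degree} $n+p$. A
spatial derivative lowers the degree by one, while a time derivative does
not lower it. The second-order acceleration multiplies $\epsilon^2r$ in the
metric. We therefore retain $H_{\mu\nu}$ through degree three, $\phi$
through degree two, and $F_{\mu\nu}$ and $T_{\mu\nu}$ through degree one. We
also discard terms that are $O(\epsilon^4)$ at fixed $r$.

Einstein's equations are then needed through degree one. Terms in them that
are quadratic in $H_{\mu\nu}$, or that multiply $H_{\mu\nu}$ by $\dot\mu$ or
by the matter fields, have degree at least two. The matter equations are
needed through degree zero, and their terms containing $H_{\mu\nu}$ or
$\dot\mu$ have degree at least one. Hence, at the retained degrees, $\phi$
and $F_{\mu\nu}$ are test fields on the Schwarzschild spacetime, and
$H_{\mu\nu}$ is the linear perturbation that they source. The time
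dependence of $\mu$ matters only in the spherically symmetric part of
Einstein's equations. No expansion in the strength of the background matter
has been made.

We put $H_{\mu\nu}$ in the Regge--Wheeler--Zerilli gauge of
Appendix~\ref{gauge}, which we call the rest gauge. We also fix an arbitrary
length $L$, independent of $\epsilon$. For a quantity expanded at large $r$
in powers of $r$ and $\ln(r/L)$, the finite part $\FP$ is the coefficient of
$r^0[\ln(r/L)]^0$.

The solution depends on two groups of functions of $t$ and $\epsilon$. The
\emph{moments} of the object are its mass $\mu$, its scalar charge $Q$ and
dipole $P_a$, its electric charge $q$, and its electric and magnetic dipoles
$\cD_a=d^E_a+id^B_a$. The \emph{external data} are the coefficients of the
homogeneous solutions that do not decay with $r$. They consist of
$\Phi,\Phi_a,\Phi_{ab}$ for the scalar field, $\cF_a=E_a+iB_a$ and
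$\cF_{ab}=E_{ab}+iB_{ab}$ for the electromagnetic field, the gravitational
tidal quadrupoles and octupoles, and a vector $a_a$ defined in
Eq.~(\ref{adef}). All two-index data are symmetric and tracefree.

Every retained term is a polynomial in $V$, $V_\phi$, these functions and
their time derivatives. Following the idea of Refs.~\cite{Pound12,Pound17},
we call a term singular if it contains a moment, and write
\begin{equation}\label{split}
g^{\rm full}_{\mu\nu}=\tilde g_{\mu\nu}+h^S_{\mu\nu},\qquad
\phi^{\rm full}=\tilde\phi+\phi^S,\qquad
F^{\rm full}_{\mu\nu}=\tilde F_{\mu\nu}+F^S_{\mu\nu}.
\end{equation}
The remaining terms, marked by a tilde, are the effective fields.
Appendix~\ref{construction} constructs this decomposition and establishes
three properties.
\begin{enumerate}
\item[(a)] The effective fields are polynomials in $x^a$ and solve
Eqs.~(\ref{field}) to the retained degrees. As $\epsilon\to0$ they reduce to
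Taylor polynomials of the background.
\item[(b)] The effective metric is
$-(1+2a_ax^a)dt^2+dx^adx^a+O(r^2)$. The curve $\gamma$ given by $x^a=0$
therefore has proper time $t$, acceleration $a_a$ and a Fermi--Walker frame
with respect to $\tilde g_{\mu\nu}$.
\item[(c)] The singular fields are determined locally and covariantly by the
effective fields, the curve $\gamma$ and the moments.
\end{enumerate}
It remains to calculate $a_a$ and $\dot\mu$.

\subsection{Monopole and dipole perturbations}

In the static orthonormal frame let $\rho=T^{\hat t\hat t}$,
$J=T^{\hat t\hat r}$ and $p=T^{\hat r\hat r}$. Let $\vec\sigma$ be the
tangential vector with components $T^{\hat r\hat A}$. Define
\begin{equation}\label{proj}
(\rho_a,J_a,p_a)=\oint(\rho,J,p)\,n_a\,d\Omega,\qquad
\sigma_a=\oint(\vec\sigma)_a\,d\Omega .
\end{equation}

The spherical part of the metric has $g_{tt}=-e^{2N}(1-2m/r)$ and
$g_{rr}=(1-2m/r)^{-1}$, where
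\begin{equation}\label{mono}
m'=r^2\oint\rho\,d\Omega,\qquad N'=\frac rf\oint(\rho+p)\,d\Omega,\qquad
\dot m=-r^2f\oint J\,d\Omega .
\end{equation}
We fix the $O(\epsilon^3)$ freedom in the mass by setting $\mu=\FP m$. Then
\begin{equation}\label{mdot}
\dot\mu=-\FP\Big[r^2f\oint J\,d\Omega\Big]+O(\epsilon^4).
\end{equation}

The even-parity dipole has three components, $H_{tt}=h^a_{tt}n_a$,
$H_{tr}=h^a_{tr}n_a$ and $H_{rr}=h^a_{rr}n_a$. We define
\begin{equation}\label{adef}
a_a=-\tfrac12\FP\left(h^a_{tt}/r\right).
\end{equation}
The $tt$, $tr$, $rr$ and $rA$ perturbation equations are Eqs.~(4.13) and
(4.14) of Ref.~\cite{MP}, with $l=1$ and $K=0$. In our notation they read
\begin{align}
(r^2f^3h^a_{rr})'&=6r^3f\rho_a,\label{d1}\\
h^a_{tr}+rf\dot h^a_{rr}&=-6r^2J_a,\label{d2}\\
\frac{2f}{r}\dot h^a_{tr}-\frac fr(h^a_{tt})'+\frac{r+2\mu}{r^3}h^a_{tt}
-\frac{f^2}{r^2}h^a_{rr}&=6fp_a,\label{d3}\\
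-\dot h^a_{tr}+(h^a_{tt})'-\frac{r-\mu}{r^2f}h^a_{tt}
+\frac{(r-\mu)f}{r^2}h^a_{rr}&=6r\sqrt f\,\sigma_a.\label{d4}
\end{align}
Adding $f/r$ times Eq.~(\ref{d4}) to Eq.~(\ref{d3}) removes the radial
derivative and gives
\[
3\mu h^a_{tt}=\mu f^2h^a_{rr}-r^2f\dot h^a_{tr}
+6r^3f(p_a+\sqrt f\sigma_a),
\]
which holds through degree four. Now substitute Eqs.~(\ref{d1}) and
(\ref{d2}). The resulting term in $r^3\ddot h^a_{rr}$ has degree at least
five. The integration constant in Eq.~(\ref{d1}) is $O(\epsilon^4)$, because
$h^a_{rr}$ has degree at least two. Dropping both, we obtain
\begin{gather}
\mu h^a_{tt}=2r\,\cG_a,\qquad \cG_a=\cG^{(1)}_a+\cG^{(2)}_a,\label{htt}\\
\cG^{(1)}_a=r^2f(p_a+\sqrt f\sigma_a)+r^3f\dot J_a,\qquad
\cG^{(2)}_a=\frac{\mu}{r^3f}\int^rr^3f\rho_a\,dr.\label{G}
\end{gather}
Equation~(\ref{adef}) becomes
\begin{equation}\label{flux}
\mu a_a=-\FP\cG_a+O(\epsilon^4).
\end{equation}
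The dipole gauge is due to Zerilli \cite{Zerilli}, and surface integrals
have long been used to find the motion of black holes \cite{TH}. The useful
feature of Eq.~(\ref{flux}) is that it includes all the gravitational
corrections needed at second order, yet involves only test fields.

\subsection{First-order self-force in the rest gauge}

At first order we need the $O(\epsilon^2)$ part of $\FP\cG_a$, which comes
from the degree-zero part of $\rho_a$, $p_a$ and $\sigma_a$. The degree-zero
field strengths consist of uniform fields distorted by the mass, the Coulomb
fields of the charges, and multipole fields of order $\epsilon^3$ or higher.
By parity, products of two uniform fields do not contribute. The products of
a uniform field and a Coulomb field are already $O(\epsilon^2)$, so they may
be evaluated in flat space. With
$\partial_a\phi=\Phi_a-Qn_a/r^2$ and electric field $E_a+qn_a/r^2$ we find
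\[
p_a=-\frac{Q\Phi_a+qE_a}{3r^2},\qquad \sigma_a=2p_a,\qquad
\oint J\,d\Omega=\frac{Q\dot\Phi}{r^2}+\dots
\]
Equations~(\ref{mdot}) and (\ref{flux}) give
\begin{equation}\label{firstrest}
\mu a_a=Q\Phi_a+qE_a+O(\epsilon^3),\qquad
\dot\mu=-Q\dot\Phi+O(\epsilon^3).
\end{equation}

\subsection{First-order self-force in other gauges}\label{other}

By property (c), the decomposition~(\ref{split}) carries over to every gauge
related to the rest gauge by a smooth $\epsilon$-dependent coordinate
transformation. This is the class of gauges used in Ref.~\cite{Gralla}, with
our rest gauge as the starting point. In such a gauge we define the regular
fields by subtraction,
\[
h^R=g^{\rm full}-g-h^S,\qquad \phi^R=\phi^{\rm full}-\phi-\phi^S,\qquad
F^R=F^{\rm full}-F-F^S .
\]
Up to logarithms, $g+h^R$ differs from $\tilde g$ by
$O(r^4,\epsilon r^3,\epsilon^2r^2,\epsilon^3)$. Likewise $\phi+\phi^R$
differs from $\tilde\phi$ by $O(r^3,\epsilon r^2,\epsilon^2)$, and $F+F^R$
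from $\tilde F$ by $O(r^2,\epsilon r,\epsilon^2)$. These differences do not
affect any quantity used below.

Let $z^\mu(\tau)$ describe $\gamma$, where $\tau$ is the background proper
time. Put $u^\mu=dz^\mu/d\tau$, $\perp^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$ and
$h^R_{uu}=h^R_{\mu\nu}u^\mu u^\nu$. The effective four-velocity is
$(1-h^R_{uu})^{-1/2}u^\mu$. Comparing the connections of the two metrics
gives
\begin{equation}\label{convert}
\frac{D^2z^\mu}{d\tau^2}=\perp^\mu{}_\nu\Big[(1-h^R_{uu})a^\nu
-\tfrac12\tilde g^{\nu\rho}
(2h^R_{\rho\alpha;\beta}-h^R_{\alpha\beta;\rho})u^\alpha u^\beta\Big].
\end{equation}
Here $a^\nu$ is the acceleration in $\tilde g_{\mu\nu}$, and a semicolon
denotes the background covariant derivative. At first order,
Eqs.~(\ref{firstrest}) and (\ref{convert}) give the gravitational self-force
in the form of Detweiler and Whiting \cite{DW}, together with the scalar and
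Lorentz forces. This is the form of the nonvacuum result of Ref.~\cite{ZP}
for charges of order $\epsilon^2$.

\subsection{Summary}

We solved the inner problem in a gauge that holds the object at rest, and
read off its acceleration in the effective metric from the dipole
perturbation. A smooth transformation then gave the motion in the
background. The use of a rest gauge goes back to
Refs.~\cite{MST,Rosenthal,Gralla,Pound17}. Equations~(\ref{flux}) and
(\ref{convert}) are already accurate at second order, so the remaining task
is to evaluate $\cG_a$ at degree three.

\section{Second order self-force}\label{second}

\subsection{Construction of the matter fields}\label{matter}

In this subsection we omit the label ``full''. The scalar equation is
\[
-\ddot\phi/f+r^{-2}(r^2f\phi')'+r^{-2}D^2\phi=V_\phi .
\]
Through degree zero, the first term and the right-hand side involve only
$\Phi(t)$. Matching allows growing solutions with $l\le2$ at the retained
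degrees. Decaying solutions with $l\ge2$ are $O(\epsilon^4)$. The general
solution is therefore
\begin{gather}
\phi=\Phi+\psi+\psi_an^a+\psi_{ab}n^an^b,\label{scalar}\\
r^2f\psi'=-Q+\ddot\Phi\,I+\tfrac13V_\phi r^3,\qquad \FP\psi=0,\label{Z}\\
I=\tfrac13r^3+\mu r^2+4\mu^2r+8\mu^3\ln\frac{r-2\mu}{L},\label{I}\\
\psi_a=(r-\mu)\Phi_a+P_aw,\qquad
\psi_{ab}=\tfrac12\left[(r-\mu)^2-\tfrac13\mu^2\right]\Phi_{ab}.\label{psia}
\end{gather}
Here $I'=r^2/f$, $V_\phi$ is evaluated at $\Phi$, and
$w=-3\mu^{-2}[1+(r-\mu)\ln f/(2\mu)]=r^{-2}+O(\mu r^{-3})$. Assumption (ii)
gives $Q=O(\epsilon^2)$ and $P_a=O(\epsilon^3)$.

For the electromagnetic field let $\vec F=\vec E+i\vec B$ in the static
frame. Maxwell's equations are ${\rm div}\,\vec F=0$ and
${\rm curl}(\sqrt f\vec F)=i\partial_t\vec F$. For a spherical harmonic $Y$
with $\lambda=l(l+1)>0$, their solution is
\begin{equation}\label{maxwell}
F_{\hat r}=\frac{\lambda U}{r^2}Y,\qquad
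\vec F_\perp=\frac{\sqrt f}{r}U'\,\vec DY
-\frac{i\dot U}{r\sqrt f}\,\vec n\times\vec DY,
\end{equation}
where $f(fU')'-\lambda fU/r^2=\ddot U$. The term $\ddot U$ lies beyond the
retained degrees. The field consists of the Coulomb term
$F_{\hat r}=q/r^2$, with $q$ constant, and the modes $U_an^a$ and
$U_{ab}n^an^b$, where
\begin{equation}\label{U}
U_a=\tfrac12r^2\cF_a+\cD_av,\qquad
U_{ab}=\tfrac16r^2\left(r-\tfrac32\mu\right)\cF_{ab}.
\end{equation}
Here $v=-3r^2(\ln f+2\mu/r+2\mu^2/r^2)/(8\mu^3)=r^{-1}+O(\mu r^{-2})$,
$q=O(\epsilon^2)$ and $\cD_a=O(\epsilon^3)$.

We need $\rho_a$, $p_a$ and $\sigma_a$ through degree one, and $J_a$ at
degree zero. The angular integrals are given in Appendix~\ref{angles}. The
scalar field contributes
\begin{align}
\left.\begin{matrix}\rho_a\\p_a\end{matrix}\right\}
&=\frac{\dot\Phi\dot\psi_a}{3f}+\frac f3\psi'\psi_a'
+\frac{2f}{15}\psi_b'\psi_{ab}'
\pm\left(\frac{2\psi_b\psi_{ab}}{5r^2}+\frac13V_\phi\psi_a\right),
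\nonumber\\
\sqrt f\sigma_a&=\frac fr\left(\frac23\psi'\psi_a+\frac25\psi_b'\psi_{ab}
-\frac2{15}\psi_b\psi_{ab}'\right),\qquad
J_a=-\frac13\dot\Phi\psi_a' .\label{Ts}
\end{align}
The electromagnetic field contributes
\begin{align}
\left.\begin{matrix}\rho_a\\p_a\end{matrix}\right\}
&=\frac{2f}{5r^2}\re U_b'^*U_{ab}'
-\frac{\im(\vec U'^*\times\dot{\vec U})_a}{3r^2}
\pm\frac1{r^4}\re\left(\frac23qU_a+\frac85U_b^*U_{ab}\right),\nonumber\\
\sqrt f\sigma_a&=-\frac f{r^3}\re\left(\frac23qU_a'+\frac45U_b^*U_{ab}'
-\frac45U_b'^*U_{ab}\right)
-\frac{2\im(\vec U^*\times\dot{\vec U})_a}{3r^3},\nonumber\\
J_a&=\frac f{6r^2}\im(\vec U'^*\times\vec U')_a .\label{Tem}
\end{align}
These expressions split $\cG_a$ into terms that contain a charge or a
dipole, and terms that contain no moment other than $\mu$.

\subsection{Charge and dipole terms}

The charge terms in $\cG_a$ are $-Q\Phi_a$ and $-qE_a$, each multiplied by a
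series in $\mu/r$ that starts with one. Their contribution to $-\FP\cG_a$ is
therefore exactly $Q\Phi_a+qE_a$.

The dipoles are $O(\epsilon^3)$, so in terms containing them we may set
$\mu=0$ and omit $\cG^{(2)}_a$. Put $\psi_a=P_a/r^2$ in Eq.~(\ref{Ts}). The
terms containing $\psi'$ cancel in $p_a+\sigma_a$, and the others give
\[
-\cG_a=\Phi_{ab}P_b+\tfrac13V_\phi P_a-\tfrac13\dot\Phi\dot P_a
-\tfrac23\frac d{dt}(\dot\Phi P_a).
\]
On $\gamma$ we have
$\partial_a\partial_b\tilde\phi=\Phi_{ab}
+\tfrac13\delta_{ab}(\ddot\Phi+V_\phi)$, so this equals
\begin{equation}\label{fP}
f^P_a=P_b\partial_b\partial_a\tilde\phi-\frac d{dt}(\dot\Phi P_a).
\end{equation}
In the same way, the terms of Eq.~(\ref{Tem}) that are bilinear in $\cD_a$
and the external data give
\[
-\cG_a=\re\cD_b^*\cF_{ab}+\tfrac12\im(\vec\cD^*\times\dot{\vec\cF})_a
+\im(\vec\cF^*\times\dot{\vec\cD})_a .
\]
By Eq.~(\ref{poly}) below, this equals
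\begin{equation}\label{fD}
f^\cD_a=d^E_b\partial_b\tilde E_a+d^B_b\partial_b\tilde B_a
+\big(\dot{\vec d}{}^E\times\vec B-\dot{\vec d}{}^B\times\vec E\big)_a ,
\end{equation}
where $\tilde E_a$ and $\tilde B_a$ are the effective fields. Equations
(\ref{fP}) and (\ref{fD}) are the familiar forces on test dipoles, which
checks the angular integrals.

\subsection{Mass terms}

The remaining terms of $\cG_a$ have degree three, so their finite part is
proportional to $\mu^3$. Six vectors occur. Table~\ref{tab} lists their
coefficients, obtained by substituting Eqs.~(\ref{Z}), (\ref{psia}) and
(\ref{U}) into Eqs.~(\ref{Ts}) and (\ref{Tem}). For the last column, expand
$\rho_a=c_1r+c_0+c_{-1}/r+O(r^{-2})$. Integrating Eq.~(\ref{G}) term by term
gives
\[
\FP\cG^{(2)}_a=\tfrac13\mu c_{-1}-\tfrac16\mu^2c_0-\tfrac15\mu^3c_1 .
\]

\begin{table}[h]
\caption{\label{tab}Coefficients of the six vectors, in units $\mu=1$. The
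coefficient in $\dot J_a$ is $-1/3$ in the first two rows, $f/3$ in the last
row, and zero otherwise.}
\footnotesize
$\renewcommand{\arraystretch}{1.9}
\begin{array}{c|ccc|cc}
\hline
\text{vector}&\rho_a&\sqrt f\sigma_a&\cG^{(1)}_a&\FP\cG^{(1)}_a&\FP\cG^{(2)}_a\\
\hline
\ddot\Phi\Phi_a&\frac{I}{3r^2}&\frac{2(r-1)I}{3r^3}&
f\left(1-\frac2{3r}\right)I-\frac{r^3f}3&-\frac{28}3&\frac{11}{30}\\
\dot\Phi\dot\Phi_a&\frac{r-1}{3f}&0&\frac{r^2}3&0&\frac1{10}\\
V_\phi\Phi_a&\frac{4r-3}9&\frac{2(r-1)}9&\frac{r(r-2)}9&0&-\frac1{30}\\
\Phi_{ab}\Phi_b&\frac{(r-1)(5r^2-10r+2)}{15r^2}&\frac{(r-2)^2}{15r}&
-\frac{f(r^2-2)}{15}&\frac2{15}&\frac{11}{30}\\
E_{ab}E_b+B_{ab}B_b&\frac r3-\frac45+\frac2{5r}&-\frac{r-2}{15}&
-\frac{2(r-2)(2r-3)}{15}&-\frac45&\frac15\\
\frac d{dt}(\vec E\times\vec B)_a&-\frac r6&-\frac r6&
-\frac{2r(r-2)}3&0&\frac1{30}\\
\hline
\end{array}$
\end{table}

The table can be checked independently. Substituting Eq.~(\ref{htt}) back
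into Eq.~(\ref{d4}) gives the conservation law
\[
(\cG^{(1)}_a)'-\frac{\mu\cG^{(1)}_a}{r^2f}+\mu\rho_a
=3\mu\left(\sqrt f\sigma_a-r\dot J_a\right),
\]
and each row satisfies it identically in $r$.

Adding the last two columns, we find that the mass terms contribute
$\mu^3W_a$ to $-\FP\cG_a$, where
\begin{align}
W_a={}&\frac{269}{30}\ddot\Phi\Phi_a-\frac1{10}\dot\Phi\dot\Phi_a
+\frac1{30}V_\phi\Phi_a-\frac12\Phi_{ab}\Phi_b\nonumber\\
&+\frac35(E_{ab}E_b+B_{ab}B_b)-\frac1{30}\frac d{dt}(\vec E\times\vec B)_a .
\label{W}
\end{align}

\subsection{Second-order self-force}

Collecting the contributions gives our main result. Under assumptions
(i)--(iii), the acceleration of the object in the effective metric is
\begin{equation}\label{main}
\mu a_a=Q\Phi_a+qE_a+f^P_a+f^\cD_a+\mu^3W_a+O(\epsilon^4),
\end{equation}
with $f^P_a$, $f^\cD_a$ and $W_a$ given by Eqs.~(\ref{fP}), (\ref{fD}) and
(\ref{W}). Its acceleration in the background follows from
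Eq.~(\ref{convert}), with an error $O(\epsilon^3)$.

By Eq.~(\ref{poly}), $\Phi$, $\Phi_a$, $E_a$ and $B_a$ are the effective
scalar field, its spatial gradient, and the effective electric and magnetic
fields on $\gamma$. The two-index data are the symmetric tracefree spatial
gradients of the last three. In the first two terms of Eq.~(\ref{main}) the
effective fields are needed through order $\epsilon$, and $Q$ through order
$\epsilon^3$. In the other terms the background fields suffice.

The mass evolves according to Eq.~(\ref{mdot}). Through degree three,
\[
-r^2f\oint J\,d\Omega=r^2f\left[\psi'(\dot\Phi+\dot\psi)
+\tfrac13\psi_a'\dot\psi_a\right]+\tfrac23f\re U_a'^*\dot U_a ,
\]
and the finite part is
\begin{equation}\label{mass}
\dot\mu=-Q\dot\Phi+\tfrac13(\Phi_a\dot P_a-2P_a\dot\Phi_a)
+\tfrac13\re(2\cF_a^*\dot\cD_a-\cD_a^*\dot\cF_a)+O(\epsilon^4).
\end{equation}

In vacuum the right-hand side of Eq.~(\ref{main}) vanishes, and we recover
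geodesic motion in an effective metric \cite{Pound12,Pound17}. If the gauge
also makes the first-order regular field and its gradient vanish on
$\gamma$, Eq.~(\ref{convert}) takes the form given by Rosenthal
\cite{Rosenthal}.

The numbers in $W_a$ belong to the singular field defined here and should
not be combined with a different one. Moving a term $2\mu^2X_ax^a$ from
$\tilde g_{tt}$ to $h^S_{tt}$ adds $X_a$ to $W_a$ and leaves the motion
unchanged. The two conclusions drawn below do not depend on this freedom.

\subsection{Black holes and stars}

The charges and dipoles in Eq.~(\ref{main}) are fixed by the boundary
conditions that the object imposes on the test fields of Sec.~\ref{matter}.

For a black hole the fields must be smooth at the future horizon in ingoing
coordinates. For the scalar field this requires $f\phi'-\dot\phi\to0$ as
$r\to2\mu$, degree by degree. The leading dipole fields are static, and $w$
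and $v$ diverge logarithmically at the horizon. Hence $P_a$ and $\cD_a$ are
$O(\epsilon^4)$. For the scalar monopole the condition is
\[
-Q+\ddot\Phi I+\tfrac83\mu^3V_\phi-4\mu^2(\dot\Phi+\dot\psi)\to0 .
\]
At leading order it gives $Q=-4\mu^2\dot\Phi$, as found in
Refs.~\cite{Jacobson,WDG}. The degree-one part of $\psi$ is then
$2\mu\dot\Phi\ln f$. Since
$I-8\mu^3\ln f\to\frac{44}3\mu^3+8\mu^3\ln(2\mu/L)$, the divergences cancel
at the next order, and
\begin{equation}\label{Qbh}
Q=-4\mu^2\dot\Phi+\mu^3\left[\left(\frac{44}3+8\ln\frac{2\mu}L\right)
\ddot\Phi+\frac83V_\phi\right]+O(\epsilon^4).
\end{equation}

We now insert Eqs.~(\ref{main}) and (\ref{Qbh}) into Eq.~(\ref{convert}).
For a black hole with $q=0$, and with dots now denoting $D/d\tau$, the
equation of motion is
\begin{align}
\frac{D^2z^\mu}{d\tau^2}={}&-\frac12\perp^{\mu\nu}
(\delta_\nu^\rho-h^{R\rho}_\nu)
(2h^R_{\rho\alpha;\beta}-h^R_{\alpha\beta;\rho})u^\alpha u^\beta\nonumber\\
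&-4\mu\perp^{\mu\nu}\Big[(\dot\phi+\dot\phi^R)\phi_{;\nu}
+\dot\phi\,\phi^R_{;\nu}
-\dot\phi\big(h^{R\rho}_\nu+\tfrac12h^R_{uu}\delta^\rho_\nu\big)\phi_{;\rho}
\Big]\nonumber\\
&+\mu^2\perp^{\mu\nu}\Big[\Big(\frac{709}{30}+8\ln\frac{2\mu}L\Big)
\ddot\phi\,\phi_{;\nu}+\frac{27}{10}V_\phi\phi_{;\nu}
-\frac1{10}\dot\phi\,\phi_{;\nu\alpha}u^\alpha
-\frac12\Phi_{\nu\rho}\phi^{;\rho}\nonumber\\
&\qquad\qquad+\frac35(E_{\nu\rho}E^\rho+B_{\nu\rho}B^\rho)
-\frac1{30}\frac D{d\tau}(E\times B)_\nu\Big]+O(\epsilon^3).\label{bh}
\end{align}
All fields without the label $R$ are background fields.

There are two further checks. First, Eq.~(\ref{htt}) and the first row of
Table~\ref{tab} show that $h^S_{tt}$ contains
$16\mu^2\ddot\Phi\Phi_ax^a\ln(r/L)$. Its dependence on $L$ cancels that of
$-2a_ax^a$, as it must. Second, Eqs.~(\ref{mass}) and (\ref{Qbh}) combine
into
\[
\frac d{dt}\left\{\mu+\mu^3\left[\left(\frac{22}3+4\ln\frac{2\mu}L\right)
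\dot\Phi^2+\frac83V\right]\right\}=4\mu^2\dot\Phi^2+O(\epsilon^4),
\]
whose right-hand side is the known accretion rate \cite{Jacobson}.

Next consider a star of radius $R\propto\epsilon$ and fixed compactness,
whose matter does not couple directly to $\phi$. Write its interior metric
as $-e^{2\nu}dt^2+e^{2\kappa}dr^2+r^2d\Omega^2$. Inside the star,
$(r^2e^{\nu-\kappa}\psi')'
=r^2(e^{\kappa-\nu}\ddot\Phi+e^{\kappa+\nu}V_\phi)$. Integrating from the
regular center and matching to Eq.~(\ref{Z}) gives
\begin{equation}\label{Qstar}
Q=\ddot\Phi\Big[I(R)-\int_0^Rr^2e^{\kappa-\nu}dr\Big]
+V_\phi\Big[\frac{R^3}3-\int_0^Rr^2e^{\kappa+\nu}dr\Big]+O(\epsilon^4).
\end{equation}
The dipole $P_a$ is $\epsilon^3\Phi_a$ times a constant fixed by the static
interior solution. If the surface is a perfect conductor, the tangential
electric field vanishes on it. Equation~(\ref{U}) then gives
$d^E_a=-RE_a/v'(R)$, which is nonzero when $E_a$ is.

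Two properties of the vacuum self-force therefore fail.

\emph{The second-order motion depends on the internal structure.} Take an
electrovac background, and compare an uncharged black hole with an uncharged
conducting star of the same mass. Their singular fields have the same form
through order $\epsilon^2$, because the dipoles are $O(\epsilon^3)$. In the
same effective fields, however, their accelerations differ by
$f^\cD_a/\mu$, which is of order $\epsilon^2$. Any redefinition of the
singular field that depends only on the mass and the effective fields shifts
both accelerations equally. When $f^\cD_a\ne0$, no such redefinition can
make both worldlines geodesic.

\emph{The expansion is not a power series.} Equations~(\ref{Qbh}) and
(\ref{Qstar}) contain the same term $8\mu^3\ddot\Phi\ln\epsilon$. For both
objects the acceleration therefore contains
\begin{equation}\label{log}
8\mu^2\ln\epsilon\;\ddot\phi\perp^{\mu\nu}\phi_{;\nu}.
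\end{equation}
Suppose that this term is nonzero, and that in some gauge of
Sec.~\ref{other} both the outer fields and the worldline are power series in
$\epsilon$ through order $\epsilon^2$. With $L$ fixed, the singular fields
are then free of $\ln\epsilon$ through that order, and so are the regular
fields. The term~(\ref{log}) would be the only logarithm in
Eq.~(\ref{convert}), which is a contradiction. Thus the power series for the
metric and for the self-force assumed in Ref.~\cite{Rosenthal} cannot both
hold in such a background. This logarithm is the counterpart, in the
equation of motion, of the running found in Ref.~\cite{ILPZ}.

\subsection{Summary}

Equations~(\ref{convert}), (\ref{main}) and (\ref{mass}) give the
second-order motion of a nonspinning spherical object in any smooth
background solution of Eqs.~(\ref{field}). They are applied as follows.

One first finds the response of the object to test fields, which for a black
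hole is Eq.~(\ref{Qbh}) with vanishing dipoles. The singular fields of order
$\epsilon$ are then built from the background, using Sec.~\ref{matter} and
Appendix~\ref{construction}. Subtracting them from the first-order
perturbations gives $h^R_{\mu\nu}$ with two derivatives, $\phi^R$ with one
derivative, and $F^R_{\mu\nu}$ on the worldline. These determine the
$O(\epsilon)$ corrections to the external data and to the rest-gauge
coordinates, and hence the singular metric of order $\epsilon^2$. A second
subtraction gives the second-order part of $h^R_{\mu\nu}$ and its gradient.
The singular fields can serve as punctures, as in
Refs.~\cite{Pound12,Gralla}.

We have not treated spin, charges comparable to the mass, or general fluids.
The error estimates refer to time intervals that stay fixed as
$\epsilon\to0$.

\appendix

\section{Rest gauge}\label{gauge}

We use the harmonic amplitudes of Ref.~\cite{MP}. They are
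$h_{tt},h_{tr},h_{rr},j_t,j_r,K,G$ in the even sector and $h_t,h_r,h_2$ in
the odd sector. The gauge vector has even amplitudes $\xi_t,\xi_r,\xi$ and
an odd amplitude $\zeta$. Its Cartesian components will have degree at least
three. It therefore acts linearly on $H_{\mu\nu}$, and does not change the
retained matter fields. The transformation laws are Eqs.~(4.6)--(4.9), (5.5)
and (5.6) of Ref.~\cite{MP}.

For $l\ge2$ we impose $j_t=j_r=G=h_2=0$. This fixes the gauge vector
algebraically.

For the even dipole we impose $j_t=j_r=K=0$ by solving
\[
(f\xi/r)'=fj_r/r-K/2,\qquad \xi_r=j_r-\xi'+2\xi/r,\qquad \xi_t=j_t-\dot\xi .
\]
For the odd dipole we impose $h_r=0$ by solving $r^2(\zeta/r^2)'=h_r$. For
the monopole we impose $K=h_{tr}=0$ by solving
\[
\xi_r=rK/(2f),\qquad f(\xi_t/f)'=h_{tr}-\dot\xi_r .
\]
Each radial integration can be done term by term within the series of
assumption (iii), and gives a vector of the stated degree.

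The remaining freedom consists of a translation, a rotation and a shift of
$t$, each depending on time. Assumption (ii) restricts the translation to
$O(\epsilon^3)$, which does not affect our results. We use a rotation with
angular velocity $O(\epsilon)$ to set $\FP(h_t/r^2)=0$ in the odd dipole. We
use an $O(\epsilon^2)$ shift of $t$ to set $\FP h_{tt}=0$ in the monopole.
Both operations preserve assumption (ii) and the other gauge conditions.

\section{Construction of the metric decomposition}\label{construction}

The matter fields are given in Sec.~\ref{matter}. The monopole of the metric
follows from Eq.~(\ref{mono}), with $\FP m=\mu$ and $\FP h_{tt}=0$. The even
dipole follows from Eqs.~(\ref{d1}), (\ref{d2}) and (\ref{d4}), where the
integration constant of the last equation is fixed by Eq.~(\ref{adef}). In
this form $a_a$ is an independent datum, and no negative power of $\mu$
occurs in the large-$r$ expansions.

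For the other modes, write the perturbation equations as
$\delta G_0[H]=S$. Here $\delta G_0$ is the flat linearized Einstein
operator with time derivatives omitted. The source $S$ is $8\pi T$ minus the
remaining terms of the Schwarzschild operator, each of which contains a
factor of $\mu$ or a time derivative. We solve first at degree two and then
at degree three. Within each degree we proceed through increasing powers of
the moments. The source is then known at every step, and there are finitely
many steps.

We normalize the even components $S^{tt},S^{tr},S^{rr},S^t,S^r,S^\flat,
S^\sharp$ and the odd components ${\cal S}^t,{\cal S}^r$ like the sources of
Ref.~\cite{MP}. Its Eqs.~(4.13)--(4.16) and (5.8), with zero mass and no
time derivatives, give for $l\ge2$
\begin{gather}
h_{tt}''+\frac2rh_{tt}'-\frac\lambda{r^2}h_{tt}
=-(S^{tt}+S^{rr}+S^\flat),\qquad h_{tr}=-\frac{2r^2}\lambda S^{tr},
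\nonumber\\
h_{rr}=h_{tt}-S^\sharp,\qquad
K=h_{tt}-\frac{2(r^2S^{rr}+rS^r)}{\lambda-2},\label{rec}\\
h_t''-\frac\lambda{r^2}h_t={\cal S}^t,\qquad
h_r=\frac{r^2{\cal S}^r}{\lambda-2}.\nonumber
\end{gather}
The equation for $h_t$ also determines the odd dipole.

The decaying homogeneous solutions are $h_{tt}=r^{-l-1}$ and $h_t=r^{-l}$.
Since $H_{\mu\nu}$ has degree at least two, their coefficients are
$O(\epsilon^{l+3})$, and they are discarded. The growing solutions
$h_{tt}=r^l$ and $h_t=r^{l+1}$ occur only for $l\le3$. For $l=2,3$ we define
the tidal data to be $\FP(h_{tt}/r^l)$ and $\FP(h_t/r^{l+1})$. With these
definitions Eqs.~(\ref{rec}) have a unique solution, which is polynomial in
the moments and the data. This defines the decomposition~(\ref{split}).

We now set the moments to zero and verify properties (a)--(c). The matter
fields become
\begin{align}
\tilde\phi&=\Phi+\Phi_ax^a+\tfrac12\Phi_{ab}x^ax^b
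+\tfrac16(\ddot\Phi+V_\phi)r^2,\nonumber\\
\tilde E_a+i\tilde B_a&=\cF_a+\cF_{ab}x^b
-\tfrac i2(\vec x\times\dot{\vec\cF})_a .\label{poly}
\end{align}
They solve the flat matter equations on $\gamma$. Their stress-energy tensor
is a polynomial in $x^a$, and it is conserved at the retained degrees.

Suppose inductively that $S$ is a polynomial. Then the quantities
\[
S^{tt},\quad S^{rr}+S^\flat,\quad r^2S^{rr},\quad rS^{tr},\quad rS^r,\quad
S^\sharp,\quad {\cal S}^t/r,\quad {\cal S}^r
\]
contain only the powers $r^{l+2k}$ with $k\ge0$. By Eqs.~(\ref{rec}), the
same is true of $h_{tt}$, $h_{rr}$, $K$, $h_{tr}/r$, $h_t/r$ and $h_r/r^2$.
The Cartesian components of the metric are therefore polynomials, provided
that $h_{rr}-K$, which multiplies $n_an_b$, has no $r^l$ term.

Such a term could come only from a source
$S_{ab}=c\,\partial_a\partial_b(r^lY)$. For this source
$S^\sharp=2cr^l$ and $r^2S^{rr}+rS^r=c(\lambda-2)r^l$, so the term cancels.
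In the monopole, $h_{tt}$ and $h_{rr}$ are proportional to $r^2$. In the
even dipole, $h^a_{tr}$ is proportional to $r^2$, while $h^a_{rr}$ and
$h^a_{tt}+2a_ar$ are proportional to $r^3$. These modes are polynomials as
well. The gauge conditions leave $-2a_ax^a$ as the only perturbation below
order $r^2$, which proves (b).

The construction used only some of Einstein's equations. Let ${\cal E}$ be
the residual of the full set for the effective fields, taken at the lowest
retained degree at which it might be nonzero. It is a polynomial, and it
obeys the static Bianchi identities
\[
(r^2{\cal E}^{tr})'=\tfrac\lambda2{\cal E}^t,\qquad
(r^2{\cal E}^{rr})'=\tfrac\lambda2{\cal E}^r+r{\cal E}^\flat,\qquad
(r^2{\cal E}^r)'=\tfrac{\lambda-2}2{\cal E}^\sharp-r^2{\cal E}^\flat,
\]
the last of which is absent for $l=0$. For $l\ge2$ we imposed
${\cal E}^{tr}={\cal E}^\sharp={\cal E}^r+r{\cal E}^{rr}
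={\cal E}^{tt}+{\cal E}^{rr}+{\cal E}^\flat=0$. The identities give
${\cal E}^t=0$ and $(\lambda-2){\cal E}^{rr}=0$, so all components vanish.
For $l=1$ they leave only ${\cal E}^{rr}\propto r^{-2}$, and for $l=0$ only
${\cal E}^{tr}\propto r^{-2}$. Neither is a polynomial. In the odd sector,
the Bianchi identity supplies the unused equation for $l\ge2$. For $l=1$ it
leaves only a radial component proportional to $r^{-2}$, which is excluded
for the same reason. Hence the effective fields solve the field equations to
the retained degrees.

At $\epsilon=0$ the moments vanish, so by matching the effective fields are
the Taylor polynomials of the background. At this order the gauge vector of
Appendix~\ref{gauge} has a polynomial symmetrized gradient, and is therefore
itself a polynomial. This completes the proof of (a).

Finally, by (a) and (b), the rest-gauge coordinates differ from the
Fermi--Walker coordinates of $(\tilde g_{\mu\nu},\gamma)$ by polynomial
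terms of order $r^3$. Appendix~\ref{gauge} shows that the gauge conditions
leave no freedom in such terms. The coordinates and the external data are
thus determined by the effective fields and $\gamma$, up to a constant
rotation and a constant time shift. The singular fields are built from these
and the moments by rotationally invariant rules, which proves (c).

\section{Angular integrals}\label{angles}

In the static frame, Eq.~(\ref{T}) gives for the scalar field
\[
\left.\begin{matrix}4\pi\rho\\4\pi p\end{matrix}\right\}
=\frac{\dot\phi^2}{2f}+\frac{f\phi'^2}2
\pm\left(\frac{|\vec D\phi|^2}{2r^2}+V\right),\qquad
4\pi J=-\dot\phi\phi',\qquad
4\pi\vec\sigma=\frac{\sqrt f}r\phi'\vec D\phi .
\]
For the electromagnetic field it gives
\[
\left.\begin{matrix}8\pi\rho\\8\pi p\end{matrix}\right\}
=|\vec F_\perp|^2\pm|F_{\hat r}|^2,\qquad
8\pi J=\im\,\vec n\cdot(\vec F^*\times\vec F),\qquad
4\pi\vec\sigma=-\re F_{\hat r}^*\vec F_\perp .
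\]
Let $\langle\cdot\rangle$ denote the average over the sphere. Put
$X=X_bn^b$, $Z=Z_bn^b$ and $Y=Y_{bc}n^bn^c$, with $Y_{bc}$ symmetric and
tracefree. From $\langle n_an_b\rangle=\delta_{ab}/3$ and
$\langle n_an_bn_cn_d\rangle=\delta_{(ab}\delta_{cd)}/5$ we obtain
\begin{gather*}
\langle Xn_a\rangle=\tfrac13X_a,\qquad \langle D_aX\rangle=\tfrac23X_a,
\qquad \langle\vec DX\cdot\vec DZ\rangle=\tfrac23X_aZ_a,\\
\langle XYn_a\rangle=-\langle YD_aX\rangle=\tfrac2{15}X_bY_{ab},\qquad
\langle n_a\vec DX\cdot\vec DY\rangle=\langle XD_aY\rangle
=\tfrac25X_bY_{ab},\\
\langle n_a\,\vec n\cdot(\vec DX\times\vec DZ)\rangle
=\langle X(\vec n\times\vec DZ)_a\rangle=\tfrac13(\vec X\times\vec Z)_a .
\end{gather*}
Substituting Eqs.~(\ref{scalar}) and (\ref{maxwell}) into
Eq.~(\ref{proj}), and keeping the required degrees, gives Eqs.~(\ref{Ts})
and (\ref{Tem}). The same averages give the energy flux used in
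Eq.~(\ref{mass}).

\end{document}
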